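\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\D}{\mathscr{D}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cN}{\mathcal{N}}

\title{A Short Proof of the Local Weil Explicit Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 42A82, 46E22, 47B25}
\keywords{Weil quadratic form; local Weil explicit formula;
spectral measures; reproducing kernels; canonical systems}

\begin{document}

\begin{abstract}
Suzuki's local explicit formula writes the Weil distribution as a weighted
sum over the eigenvalues of a self-adjoint differentiation operator.
We derive it directly from the spectral theorem.
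One identity, summed over an orthonormal basis, gives both the discreteness
of the spectrum and the weights, so that no description of the form domain
and no compact embedding is needed.
We then use the result to reprove Suzuki's formula for the associated
Hamiltonian without inverse spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

An explicit formula equates a sum over the zeros of a zeta function
with a sum over prime powers.
For the Riemann zeta function, Weil's version states that
\begin{equation}\label{eq_101}
 \sum_{\gamma}\widehat u(\gamma)=W(u),\qquad
 \widehat u(z):=\int_{-\infty}^{\infty}u(x)e^{izx}\,dx,
\end{equation}
for $u\in C_c^\infty(\R)$, where $1/2-i\gamma$ runs through the
nontrivial zeros with multiplicity, and
\begin{equation}\label{eq_102}
\begin{aligned}
W(u)&:=\int_{-\infty}^{\infty}u(x)(e^{x/2}+e^{-x/2})\,dx
 -\sum_{n=1}^{\infty}\frac{\Lambda(n)}{\sqrt n}
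  \bigl(u(\log n)+u(-\log n)\bigr)\\
&\quad-(\log4\pi+C_0)u(0)
 -\int_0^\infty\bigl\{u(x)+u(-x)-2e^{-x/2}u(0)\bigr\}
  \frac{e^{x/2}\,dx}{e^x-e^{-x}}.
\end{aligned}
\end{equation}
As usual, $\Lambda$ denotes von Mangoldt's function and $C_0$ Euler's constant.
The distribution $W$ defines the form
\[
 Q_W(f,g):=W(f*\widetilde g),\qquad \widetilde g(x):=\overline{g(-x)},
\]
whose nonnegativity is equivalent to the Riemann hypothesis
\cite{We52,Yo92}.
Put $\cC_a:=C_c^\infty(-a,a)$. The notation $Q_W^a>0$ means that,
for some $c>0$,
\begin{equation}\label{eq_103}
 Q_W(f,f)\ge c\|f\|_{L^2}^2\qquad(f\in\cC_a).
\end{equation}
This holds for small $a$ by Yoshida \cite{Yo92}.
Suzuki \cite{Su26c} showed that \eqref{eq_103} leads to a local
analogue of \eqref{eq_101}. Our aim is to give a simpler proof of his theorem.
The Riemann hypothesis is not used anywhere.
\medskip

Assume \eqref{eq_103}, and let $\cH_a$ be the completion of $\cC_a$
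for the inner product $\langle f,g\rangle:=Q_W(f,g)$, with norm $\|\cdot\|$.
By \eqref{eq_103} and the Cauchy--Schwarz inequality, the nonzero functional
$f\mapsto\widehat f(z)$ is bounded for each $z\in\C$.
Hence $\widehat f(z)=\langle f,k_{z,a}\rangle$ for a unique $k_{z,a}\in\cH_a$,
and the reproducing kernel $J_a(w,z):=\langle k_{w,a},k_{z,a}\rangle$ satisfies
\begin{equation}\label{eq_104}
 0<J_a(z,z)\le 2ac^{-1}e^{2a|\Im z|}.
\end{equation}
The operator $\D_a=i\,d/dx$ with domain $\cC_a$ is symmetric in $\cH_a$,
because $(if')*\widetilde g=f*\widetilde{ig'}$.
Its self-adjoint extensions form a family $\overline{\D}_{a,\theta}$,
$\theta\in[0,2\pi)$ (see \cite{Su26a} or Section~\ref{section_2_3}).
We write $\Gamma_{a,\theta}$ for the set of eigenvalues of
$\overline{\D}_{a,\theta}$.

\begin{theorem}[Local Weil explicit formula, {\cite[Theorem~1.1]{Su26c}}]
\label{thm_1}
Let $Q_W^a>0$ and $\theta\in[0,2\pi)$.
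Then $\overline{\D}_{a,\theta}$ has compact resolvent and simple eigenvalues, and
\begin{equation}\label{eq_105}
 W(u)=\sum_{\gamma\in\Gamma_{a,\theta}}
 \frac{\widehat u(\gamma)}{J_a(\gamma,\gamma)}
 \qquad\bigl(u\in C_c^\infty(-2a,2a)\bigr),
\end{equation}
the series being absolutely convergent.
\end{theorem}

In \cite{Su26c}, the formula is stated on $(-a,a)$ and proved on $(-2a,2a)$.
That proof takes from \cite{Su26a} the identification of $\cH_a$ with a
logarithmic Sobolev space and the description of the extensions and their
eigenfunctions. It obtains the compactness of the resolvent from Rellich's
theorem, and then passes from Parseval's identity to \eqref{eq_105}
by a growth estimate and a density argument.
Parseval's identity can also be reached through the theory of de Branges spaces
\cite[Theorems~22 and~23]{dB}, whose axioms are checked in
\cite[Proposition~2.1]{Su26b}, or through Krein's theory of regular
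symmetric operators (see \cite{ST}).

Our proof needs none of these results.
Let $T$ be any self-adjoint extension of $\D_a$.
The commutativity of the functional calculus gives
\begin{equation}\label{eq_106}
 \widehat g(T)f=\widehat f(T)g\qquad(f,g\in\cC_a).
\end{equation}
Letting $g$ run through an orthonormal basis and adding squares, we find that
\[
 \|f\|^2=\int_\R\frac{|\widehat f(t)|^2}{J_a(t,t)}\,dN(t),
\]
where $N(X)$ is the \emph{rank} of the spectral projection of $T$
for the set $X$.
The left side is finite, so the spectrum is discrete,
and the weights in \eqref{eq_105} are already in place.

The ingredients have classical sources.
That $e^{isT}$ acts locally by translation underlies the operator proof of
Krein's extension theorem for positive definite functions
(see \cite{KL,JN}).
The relation between spectral measures that follows from \eqref{eq_106}
belongs to Krein's method of directing functionals (see \cite{FLL}).
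Summing over a basis is the usual way to compute a dimension from
a reproducing kernel, and the growth of the measure is estimated with a dilated
test function as in \cite[\S2.2]{Su26c}.
Our contribution is the observation that these steps alone prove the theorem.
\medskip

Suzuki also determined how the kernel depends on $a$.
The functions of \cite[(5.2)]{Su26c} are
\begin{equation}\label{eq_107}
 A_a(z):=\frac{(z+i)J_a(i,z)-(z-i)J_a(-i,z)}{2iJ_a(i,0)},
 \qquad B_a(z):=zJ_a(0,z).
\end{equation}
We set $(A_0,B_0):=(1,0)$.

\begin{theorem}[{\cite[(1.5) and Theorem~1.2]{Su26c}}]\label{thm_2}
Let $Q_W^a>0$ for all $0<a<R$.
For each $z\in\C$, the functions $A_a(z)$ and $B_a(z)$ are locally absolutely
continuous in $a\in[0,R)$ and satisfy, almost everywhere, the canonical system
\begin{equation}\label{eq_108}
 \partial_aA_a(z)=-z\gamma(a)^{-1}B_a(z),\qquad
 \partial_aB_a(z)=z\gamma(a)A_a(z),
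\end{equation}
where
\begin{equation}\label{eq_109}
 \gamma(a)=\frac{J_a(i,0)}{J_a(i,i)}\,\partial_aJ_a(i,0)
 =\partial_aJ_a(0,0)>0 .
\end{equation}
Both $\gamma$ and $\gamma^{-1}$ are locally integrable on $[0,R)$.
\end{theorem}

This system is the starting point of \cite{Su26d}.
Its construction in \cite[\S\S4--6]{Su26c} uses de Branges' ordering theorem,
his inverse spectral theorem, the Krein--Langer theory of screw functions,
and total variation estimates for the vectors $k_{z,a}$.
For forms comparable to the $L^2$ norm, which $Q_W$ is not,
the corresponding result is due to Bessonov \cite{Be},
who also relies on de Branges' theory.
We obtain \eqref{eq_108} by differentiating $J_a$,
and deduce absolute continuity from the size of $J_a(iy,iy)$ as $y\to\infty$.
This method does not give the local boundedness of $\gamma^{\pm1}$,
which is an additional conclusion of \cite[Theorem~6.2]{Su26c}.
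We do not revisit the results of \cite{Su26c} on the Riemann hypothesis.
\medskip

Section~\ref{section_2} contains the whole proof of Theorem~\ref{thm_1}.
The other two sections serve only Theorem~\ref{thm_2}:
Section~\ref{section_3} studies the kernels $J_a$ as $a$ varies,
and Section~\ref{section_4} derives the canonical system.

\section{Spectral measures and the explicit formula}\label{section_2}

\subsection{Translations and spectral measures}

Let $Q_W^a>0$, and let $T$ be a self-adjoint extension of $\D_a$ in $\cH_a$,
with spectral projections $E(X)$.
Since $W$ is a distribution, convergence of test functions in $\cC_a$
implies convergence in $\cH_a$.
In particular, $\cH_a$ is separable, and the Gram--Schmidt process gives
an orthonormal basis $(e_n)$ contained in $\cC_a$.
Write $\tau_sf(x):=f(x-s)$.
Fix an even function $\eta\ge0$ in $\cC_1$ with integral $1$,
and put $\eta_\varepsilon(x):=\varepsilon^{-1}\eta(x/\varepsilon)$.

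\begin{lemma}\label{lem_201}
If $f$ and $\tau_sf$ belong to $\cC_a$, then $e^{isT}f=\tau_sf$.
Moreover, \eqref{eq_106} holds.
\end{lemma}

\begin{proof}
For $r$ between $0$ and $s$, we have $\tau_rf\in\cC_a$ and
$\partial_r\tau_rf=-\tau_rf'=iT\tau_rf$.
Thus $e^{-irT}\tau_rf$ has derivative zero, which proves the first assertion.
For $f\in\cC_a$ and small $\varepsilon$, it follows that
\[
 \widehat f(T)\eta_\varepsilon
 =\int f(s)e^{isT}\eta_\varepsilon\,ds
 =\int f(s)\tau_s\eta_\varepsilon\,ds=f*\eta_\varepsilon .
\]
The bounded operators $\widehat f(T)$ and $\widehat g(T)$ commute, so
$\widehat g(T)(f*\eta_\varepsilon)=\widehat f(T)(g*\eta_\varepsilon)$.
Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop_202}
For Borel sets $X\subset\R$, put $N(X):=\operatorname{rank}E(X)\le\infty$,
and let $d\mu(t):=J_a(t,t)^{-1}dN(t)$. Then
\begin{equation}\label{eq_201}
 W(f*\widetilde g)=\int_\R\widehat f(t)\overline{\widehat g(t)}\,d\mu(t)
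 \qquad(f,g\in\cC_a).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu_f(X):=\|E(X)f\|^2$.
Applying $E(X)$ to $\widehat e_n(T)f=\widehat f(T)e_n$ and taking squared norms,
we get
\[
 |\widehat e_n|^2\,d\nu_f=|\widehat f|^2\,d\nu_{e_n}.
\]
We have $\sum_n|\widehat e_n(t)|^2=\|k_{t,a}\|^2=J_a(t,t)$ and
$\sum_n\nu_{e_n}(X)=\operatorname{tr}E(X)=N(X)$.
Summing over $n$ therefore gives
$J_a(t,t)\,d\nu_f(t)=|\widehat f(t)|^2\,dN(t)$.
Divide by $J_a(t,t)$ and integrate.
Since $\nu_f(\R)=\|f\|^2$, this is \eqref{eq_201} for $g=f$,
and polarization gives the general case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_1}}

For $|t|\le1/\varepsilon$ we have $\widehat\eta_\varepsilon(t)\ge\cos1>1/2$.
A distribution has finite order near the origin, so \eqref{eq_201} gives,
for some $M$,
\begin{equation}\label{eq_202}
 \mu([-1/\varepsilon,1/\varepsilon])
 \le4W(\eta_\varepsilon*\eta_\varepsilon)=O(\varepsilon^{-M})
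 \qquad(\varepsilon\to0).
\end{equation}
By \eqref{eq_104}, $N$ is then finite on bounded sets,
which means that $T$ has compact resolvent.
Given an eigenvalue $\gamma$, choose $g\in\cC_a$ with $\widehat g(\gamma)=1$.
By \eqref{eq_106}, $E(\{\gamma\})f=\widehat f(\gamma)E(\{\gamma\})g$
for all $f\in\cC_a$, so $E(\{\gamma\})$ has rank one.
Hence $N$ is the counting measure of the set of eigenvalues,
and \eqref{eq_105} says that $W(u)=\int\widehat u\,d\mu$.

Let $u\in C_c^\infty(-2a,2a)$.
Since $\widehat u$ decays rapidly, \eqref{eq_202} shows that
$\widehat u\in L^1(\mu)$, which is the absolute convergence.
If $\varepsilon$ is small, then $\tau_{\pm s/2}\eta_\varepsilon\in\cC_a$ for all
$s\in\operatorname{supp}u$, and \eqref{eq_201} for this pair reads
\[
 W\bigl(\tau_s(\eta_\varepsilon*\eta_\varepsilon)\bigr)
 =\int_\R e^{ist}\,\widehat\eta_\varepsilon(t)^2\,d\mu(t).
\]
Integration against $u(s)\,ds$ yields
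$W(u*\eta_\varepsilon*\eta_\varepsilon)
=\int\widehat u\,\widehat\eta_\varepsilon^{\,2}\,d\mu$.
As $\varepsilon\to0$, the left side tends to $W(u)$, and the right side tends to
$\int\widehat u\,d\mu$ by dominated convergence.
\hfill$\Box$
\medskip

The expression \eqref{eq_102} was not used, so the result holds for every
distribution on $(-2a,2a)$ satisfying \eqref{eq_103}.
For the Dirac distribution, it is a case of Poisson summation.

\subsection{The self-adjoint extensions}\label{section_2_3}

The proof above applies to every self-adjoint extension, however it is labeled.
For completeness, we recall why the extensions form a circle
(cf.\ \cite[\S6]{Su26a}). For $z\in\C$,
\begin{equation}\label{eq_203}
 (\D_a-z)\cC_a=\{f\in\cC_a:\widehat f(z)=0\}.
\end{equation}
Indeed, $\widehat{ih'}(z)=z\widehat h(z)$ gives one inclusion, and the preimage
$h(x)=-i\int_{-\infty}^xe^{iz(y-x)}f(y)\,dy$ gives the other.
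Consequently, $\ker(\D_a^*-\bar z)=\C k_{z,a}$.
By von Neumann's theorem \cite[\S X.1]{RS}, the domains satisfy
\begin{equation}\label{eq_204}
 \mathfrak D(\D_a^*)=\mathfrak D(\overline{\D}_a)
 \dotplus\C k_{-i,a}\dotplus\C k_{i,a},
\end{equation}
and the self-adjoint extensions correspond to the unitary maps
$\C k_{-i,a}\to\C k_{i,a}$, that is, to a phase $\theta$.

\section{The chain of reproducing kernels}\label{section_3}

In this section we fix $R$ with $Q_W^R>0$ and a self-adjoint extension
$T$ of $\D_R$.
For $0<a\le R$, we regard $\cH_a$ as the closure of $\cC_a$ in $\cH_R$,
and denote the orthogonal projection onto it by $P_a$.
With $k_z:=k_{z,R}$, we have $k_{z,a}=P_ak_z$.
For $v\in\cH_R$, the function $\widehat v(z):=\langle v,k_z\rangle$ is entire
by \eqref{eq_104}.

\subsection{The functions $A_a$ and $B_a$}

Since $W$ is even, $f(x)\mapsto f(-x)$ is unitary on $\cH_a$.
The map $f\mapsto\widetilde f$ is antiunitary. These two facts give
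\begin{equation}\label{eq_301}
 J_a(-w,-z)=J_a(w,z),\qquad J_a(\bar w,\bar z)=J_a(z,w).
\end{equation}
Let $\cN_a$ be the space of the entire functions
\[
 z\,\widehat v(z)-\widehat{\D_a^*v}(z),\qquad v\in\mathfrak D(\D_a^*).
\]
The next lemma contains the part of \cite[Proposition~5.2]{Su26c} that we need.

\begin{lemma}\label{lem_301}
We have $J_a(i,0)\ne0$.
The functions $A_a$ and $B_a$ are real on $\R$, are even and odd respectively,
and form a basis of $\cN_a$. Moreover, $A_a(0)=1$ and
\begin{align}
 (z-\bar w)J_a(w,z)&=\overline{A_a(w)}B_a(z)-\overline{B_a(w)}A_a(z),
 \label{eq_302}\\
 zJ_a(-\bar z,z)&=A_a(z)B_a(z).\label{eq_303}
\end{align}
\end{lemma}

\begin{proof}
A vector $v\in\mathfrak D(\overline{\D}_a)$ gives the zero function,
so $\dim\cN_a\le2$ by \eqref{eq_204}.
The vector $v=k_{\bar w,a}$ gives $\Omega(w,z):=(z-w)J_a(\bar w,z)$.
By \eqref{eq_301}, $\Omega$ is antisymmetric,
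$B_a=\Omega(0,\cdot)$ is odd, and
$S:=\Omega(-i,\cdot)-\Omega(i,\cdot)$ is even.
Since $B_a'(0)=J_a(0,0)$ and $S(i)=2iJ_a(i,i)$ are nonzero,
$S$ and $B_a$ form a basis of $\cN_a$.
As $\Omega(w,0)=-B_a(w)$, some element of $\cN_a$ is nonzero at the origin.
Hence $2iJ_a(i,0)=S(0)\ne0$, and $A_a=S/S(0)$.

The antisymmetric function $\Omega$ lies in $\cN_a$ in each variable,
so it is a multiple of $A_a(w)B_a(z)-B_a(w)A_a(z)$.
The choice $w=0$ shows that the factor is $1$,
and the choice $w=-z$ then gives \eqref{eq_303}.
By \eqref{eq_301}, $J_a$ is real on $\R^2$.
Thus $B_a$ is real on $\R$, and so is $A_a$ by \eqref{eq_303}.
This proves \eqref{eq_302}.
\end{proof}

\subsection{Localization near the endpoints}

We use the IMS localization identity, familiar from Schr\"odinger operators
\cite[\S3.1]{CFKS}.

\begin{lemma}\label{lem_302}
For $\alpha<\beta$, there is a smooth $\chi:\R\to[0,1]$, equal to $1$ on
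$(-\infty,\alpha]$ and to $0$ on $[\beta,\infty)$, such that multiplication
by $\chi$ extends to a bounded operator on $\cH_R$.
\end{lemma}

\begin{proof}
Take $\chi=\cos\phi$, where $\phi:\R\to[0,\pi/2]$ is smooth,
$\phi=0$ on $(-\infty,\alpha]$, and $\phi=\pi/2$ on $[\beta,\infty)$.
For $f\in\cC_R$, we have $\|f\cos\phi\|^2+\|f\sin\phi\|^2=\|f\|^2+W(h)$ with
\[
 h(s)=\int\bigl\{\cos(\phi(x+s)-\phi(x))-1\bigr\}f(x+s)\overline{f(x)}\,dx .
\]
Here $h$ is supported in $[-2R,2R]$ and $|h(s)|\ll s^2\|f\|_{L^2}^2$.
By \eqref{eq_102} and \eqref{eq_103},
$|W(h)|\ll\|f\|_{L^2}^2\ll\|f\|^2$.
\end{proof}

\begin{lemma}\label{lem_303}
The map $a\mapsto P_a$ is strongly continuous on $(0,R]$.
For fixed $0<a<R$ and $y\to\infty$, we have
\begin{gather}
 e^{-2Ry}J_R(iy,iy)\ll e^{-2ay}J_a(iy,iy),\label{eq_304}\\
 \frac{|A_a(iy)|^2}{J_a(iy,iy)}\to\infty,\qquad
 \frac{|B_a(iy)|^2}{J_a(iy,iy)}\to\infty.\label{eq_305}
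\end{gather}
\end{lemma}

\begin{proof}
Left continuity follows from $\cC_a=\bigcup_{b<a}\cC_b$.
For right continuity, let $v\in\bigcap_{b>a}\cH_b$,
and take $\chi$ from Lemma~\ref{lem_302} with $(\alpha,\beta)=(-a/2,a/2)$.
For small $\varepsilon>0$, Lemma~\ref{lem_201} shows that the bounded operator
$M_\varepsilon:=e^{i\varepsilon T}\chi+e^{-i\varepsilon T}(1-\chi)$
maps $\cC_{a+\varepsilon}$ into $\cC_a$.
Hence $v=\lim_{\varepsilon\to0}M_\varepsilon v\in\cH_a$.

Pairing $k_{iy,a}$ with a nonnegative test function supported in $(-a,-d)$,
we obtain
\begin{equation}\label{eq_306}
 \|k_{iy,a}\|\gg_d e^{dy}\qquad(0\le d<a,\ y\ge0).
\end{equation}
Now take $(\alpha,\beta)=(a-R,\,3a/2-R)$, and let $f\in\cC_R$.
The function $\tau_{R-a}(\chi f)$ lies in $\cC_a$ and has the same norm as
$\chi f$, while $(1-\chi)f$ vanishes to the left of $a-R$. Therefore
\[
 |\widehat f(iy)|
 \le e^{(R-a)y}\bigl(\|k_{iy,a}\|\,\|\chi f\|+\|f\|_{L^1}\bigr)
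 \ll e^{(R-a)y}\|k_{iy,a}\|\,\|f\|,
\]
which is \eqref{eq_304}.

By \eqref{eq_306}, $\widehat v(iy)=o(\|k_{iy,a}\|)$ for $v\in\cC_a$,
and by density for all $v\in\cH_a$.
Thus every element of $\cN_a$ is $o(y\|k_{iy,a}\|)$ at $iy$.
Since $|A_a(iy)B_a(iy)|=y\|k_{iy,a}\|^2$ by \eqref{eq_303},
both limits in \eqref{eq_305} follow.
\end{proof}

\subsection{Increments of the kernel}

A compact operator is small on a short step of a continuous chain of projections.
This idea from the theory of Volterra operators \cite{GK}
shows that small increments of $J_a(w,\cdot)$ are close to $\cN_a$.

\begin{lemma}\label{lem_304}
Fix $0<a<R$ and $w\in\C$, and put $\Delta_b:=P_b-P_a$ for $a<b\le R$.
There are $n_b\in\cN_a$ and numbers $\varepsilon_b$, tending to $0$ as
$b\downarrow a$, such that
\[
 |J_b(w,z)-J_a(w,z)-n_b(z)|
 \le\varepsilon_b\,|z-i|\,\|\Delta_bk_w\|\,\|\Delta_bk_z\|\qquad(z\in\C).
\]
\end{lemma}

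\begin{proof}
Choose $g\in\cC_a$ with $\widehat g(i)=1$.
By Theorem~\ref{thm_1}, the operator
$Vv:=(T-i)^{-1}(v-\widehat v(i)g)$ is compact on $\cH_R$.
Hence $\varepsilon_b:=\|\Delta_bV\|\to0$ by Lemma~\ref{lem_303}.
By \eqref{eq_203}, $V$ preserves $\cC_b$.
By continuity it preserves $\cH_b$, and
\[
 \widehat v(z)=(z-i)\widehat{Vv}(z)+\widehat v(i)\widehat g(z)
 \qquad(v\in\cH_b).
\]
Take $v=\Delta_bk_w$ and put $h:=P_aVv$.
For $f\in\cC_a$, we have $v\perp f$, and so
\[
 \langle h,(\D_a+i)f\rangle=\langle(T-i)Vv,f\rangle
 =-\widehat v(i)\langle g,f\rangle .
\]
This means that $\D_a^*h=ih-\widehat v(i)g$.
Thus $n_b(z):=(z-i)\widehat h(z)+\widehat v(i)\widehat g(z)$ belongs to $\cN_a$.
Since $Vv=h+\Delta_bVv$, we get
$\widehat v(z)-n_b(z)=(z-i)\langle\Delta_bVv,\Delta_bk_z\rangle$.
It remains to note that $\widehat v(z)=J_b(w,z)-J_a(w,z)$.
\end{proof}

\section{The canonical system and its Hamiltonian}\label{section_4}

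We keep the assumption $Q_W^R>0$ and fix $0<r<R$.

\subsection{The system in an auxiliary variable}

We first choose a variable in which $J_a$ is Lipschitz.
With $dm$ denoting area measure, put
\[
 \sigma(a):=a+\int_\C J_a(z,z)e^{-|z|^2}\,dm(z)\qquad(r\le a\le R).
\]
This function is strictly increasing, and it is continuous by \eqref{eq_104}
and Lemma~\ref{lem_303}.
Its inverse $a=a(s)$ is Lipschitz on $I:=[\sigma(r),\sigma(R)]$.
For $a<b$, the function $\|(P_b-P_a)k_z\|^2=J_b(z,z)-J_a(z,z)$
is a sum of squared moduli of entire functions.
The mean value inequality therefore gives
\begin{equation}\label{eq_401}
 \|(P_b-P_a)k_z\|^2\ll\sigma(b)-\sigma(a),
\end{equation}
locally uniformly in $z$.
Hence $J_{a(s)}(w,z)$ is Lipschitz in $s$, locally uniformly in $(w,z)$.
So are $A_{a(s)}(z)$ and $B_{a(s)}(z)$, because $J_a(i,0)\ne0$.

A dot will denote $d/ds$, and we drop the index $a=a(s)$.
The difference quotients of $J$ are locally bounded and holomorphic in
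$(\bar w,z)$, hence equicontinuous.
Using a countable dense set of pairs $(w,z)$, we see that for almost every $s$
the derivatives $\dot a$ and $\dot J(w,z)$ exist for all $w,z$ at once.

\begin{proposition}\label{prop_401}
There are bounded Borel functions $p,q\ge0$ on $I$ such that,
for almost every $s$ and all $w,z\in\C$,
\begin{equation}\label{eq_402}
 \dot J(w,z)=p\,\overline{A(w)}A(z)+q\,\overline{B(w)}B(z),\qquad
 \dot A=-zqB,\qquad \dot B=zpA.
\end{equation}
Moreover, $pq=\dot a^2$ a.e., and $p=q=0$ a.e.\ on the set where $\dot a=0$.
\end{proposition}

\begin{proof}
Divide the inequality of Lemma~\ref{lem_304} by $\sigma(b)-\sigma(a)$
and let $b\downarrow a$.
By \eqref{eq_401}, $\dot J(w,\cdot)$ is a pointwise limit of elements of the
finite-dimensional space $\cN_a$, and so belongs to it.
As $P_a$ increases with $a$, the kernel $\dot J$ is positive semidefinite.
It is therefore a Hermitian form in the basis $(A,B)$
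with a positive semidefinite coefficient matrix.
This matrix is diagonal, since $\dot J(-w,-z)=\dot J(w,z)$.
This proves the first formula in \eqref{eq_402}.
Its cases $w=z=0$ and $w=z=i$ show that $p$ and $q$ are measurable and bounded,
because $B(i)\ne0$ by \eqref{eq_303}.
The case $w=0$ gives $\dot B=zpA$.
Differentiating \eqref{eq_303} gives $\dot AB+A\dot B=z(pA^2-qB^2)$,
and hence $\dot A=-zqB$.

Next, for $a<b$, the translation $\tau_{a-b}$ maps $\cH_a$ isometrically onto
a subspace of $\cH_b$ with reproducing kernel $e^{-i(b-a)(z-\bar w)}J_a(w,z)$.
Thus
\[
 J_b(w,z)-e^{-i(b-a)(z-\bar w)}J_a(w,z)
\]
is positive semidefinite.
Dividing by $\sigma(b)-\sigma(a)$ and letting $b\downarrow a$,
we find that the same holds for $\dot J+i\dot a(z-\bar w)J$.
By \eqref{eq_302}, this kernel has coefficient matrix
$\left(\begin{smallmatrix}p&i\dot a\\-i\dot a&q\end{smallmatrix}\right)$.
Hence $pq\ge\dot a^2$.

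Finally, we look along the imaginary axis, as in the Krein--de Branges formula
for the exponential type. For $y>0$, put
\[
 \Phi_y(s):=\frac{d}{ds}\log\bigl(e^{-2ay}J(iy,iy)\bigr)
 =\frac{p|A(iy)|^2+q|B(iy)|^2}{J(iy,iy)}-2y\dot a .
\]
Since $|A(iy)B(iy)|=yJ(iy,iy)$, we have
\begin{equation}\label{eq_403}
 \Phi_y\ge2y\bigl(\sqrt{pq}-\dot a\bigr)\ge0 .
\end{equation}
By \eqref{eq_304} with $a=r$, the integral $\int_I\Phi_y\,ds$ stays bounded
as $y\to\infty$ through the integers.
Fatou's lemma shows that $\liminf_y\Phi_y(s)<\infty$ for almost every $s$.
At such a point, \eqref{eq_403} forces $\sqrt{pq}=\dot a$.
If in addition $\dot a=0$, then \eqref{eq_305} forces $p=q=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_2}}

The assertions are local on $[0,R)$, so we may decrease $R$ and assume $Q_W^R>0$.
Define a positive Borel function $\gamma$ on $[r,R]$ by
$\gamma(a(s)):=p(s)/\dot a(s)$ where both terms are positive,
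and by $\gamma(a(s)):=1$ elsewhere.
Proposition~\ref{prop_401} says that $p=\gamma\dot a$ and $q=\gamma^{-1}\dot a$
a.e.\ on $I$.
The substitution rule for the increasing Lipschitz function $a(s)$ shows that
$\gamma^{\pm1}$ are integrable on $[r,R]$, and turns \eqref{eq_402} into
\begin{gather}
 A_b-A_a=-z\int_a^b\gamma(t)^{-1}B_t\,dt,\qquad
 B_b-B_a=z\int_a^b\gamma(t)A_t\,dt,\label{eq_404}\\
 J_b(w,z)-J_a(w,z)=\int_a^b\bigl\{\gamma(t)\overline{A_t(w)}A_t(z)
 +\gamma(t)^{-1}\overline{B_t(w)}B_t(z)\bigr\}\,dt\label{eq_405}
\end{gather}
for $r\le a<b\le R$.
In particular, $\gamma(a)=\partial_aJ_a(0,0)$ a.e., so $\gamma$ does not depend
on $r$.
Hence $A_a$ and $B_a$ are locally absolutely continuous on $(0,R]$
and satisfy \eqref{eq_108}.
By \eqref{eq_301} and \eqref{eq_303}, we have
$B_a(i)=iJ_a(i,0)$ and $A_a(i)=J_a(i,i)/J_a(i,0)$.
The second equation of \eqref{eq_108} at $z=i$ now gives \eqref{eq_109}.

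It remains to let $a\to0$.
The function $u=\eta_a*\eta_a$ satisfies $|u|\ll a^{-1}$ and $|u'|\ll a^{-2}$,
so \eqref{eq_102} gives $\|\eta_a\|^2=W(u)\ll a^{-1}\log(1/a)$.
As $\widehat\eta_a(0)=1$, we obtain the first of the bounds
\[
 \|k_{0,a}\|^2\gg\frac{a}{\log(1/a)},\qquad
 \|k_{z,a}-k_{0,a}\|^2\le\frac1c\int_{-a}^a|e^{izx}-1|^2\,dx\ll_z a^3 .
\]
The second comes from \eqref{eq_103} on $\cC_R$.
Together they show that $J_a(w,z)/J_a(0,0)\to1$ for fixed $w,z$.
Hence $A_a(z)=J_a(-\bar z,z)/J_a(0,z)\to1$,
while $B_a(z)\to0$ by \eqref{eq_104}.
Moreover, \eqref{eq_405} gives $\int_0^R\gamma(t)\,dt\le J_R(0,0)$ and
\[
 4\int_{a/2}^a\gamma(t)^{-1}|J_t(0,i)|^2\,dt
 \le\|k_{i,a}-k_{-i,a}\|^2\ll a^3 .
\]
Thus $\int_{a/2}^a\gamma(t)^{-1}dt\ll a\log^2(1/a)$ for small $a$,
and a dyadic sum shows that $\gamma^{-1}$ is integrable near $0$.
Therefore \eqref{eq_404} also holds for $a=0$ with $(A_0,B_0)=(1,0)$,
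which gives absolute continuity on $[0,R]$.
\hfill$\Box$

\end{document}
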